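\documentclass[preprint]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HWP}{\mathrm{HWP}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof for the Hamilton-Waterloo Problem with $C_4$ and $C_m$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 3$ be odd. Odaba\c{s}{\i} and \"Ozkan showed that, apart from a few
possible exceptions, $K_v$ minus a $1$-factor splits into $r$ factors of
$4$-cycles and $s$ factors of $m$-cycles whenever the obvious necessary
conditions hold. We give a short proof of their theorem by pairing commuting
perfect matchings. One pairing lemma serves for both parities of $r$ and for the
troublesome orders $24$ and $48$. The proof uses no table of cycles and no
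earlier solution of a Hamilton-Waterloo problem.
\end{abstract}

\begin{keyword}
2-factorizations \sep Hamilton-Waterloo Problem \sep Oberwolfach Problem \sep
1-factorizations \sep Cycle decompositions
\end{keyword}

\end{frontmatter}

\section{Introduction}

A {\em factor} of a graph is a spanning subgraph. It is a {\em $1$-factor} if it
is a perfect matching, and a {\em $C_l$-factor} if all its components are
$l$-cycles. A partition of the edge set into $1$-factors is a
{\em $1$-factorization}, and a partition into $C_l$-factors is a
{\em $C_l$-factorization}.

The uniform {\em Oberwolfach Problem} concerns $C_l$-factorizations of $K_v$,
from which a $1$-factor is first removed when $v$ is even. Its solution was
completed by Alspach et al.\ \cite{alspach} and by Hoffman and Schellenberg
\cite{hoffman}, and Liu \cite{liu} extended it to complete equipartite graphs.

The uniform {\em Hamilton-Waterloo Problem} allows two cycle lengths. A solution
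to $(l,m)$-$\HWP(v;r,s)$ is a partition of the edges of $K_v$ into $r$
$C_l$-factors, $s$ $C_m$-factors and, when $v$ is even, one $1$-factor. Counting
vertices and degrees gives the following conditions for $l=4$.

\begin{lem}[\cite{adams}] \label{lem:necessary}
If $r,s\geq 1$ and $(4,m)$-$\HWP(v;r,s)$ has a solution, then $v$ is a multiple
of both $4$ and $m$, and $r+s=\frac{v-2}{2}$.
\end{lem}

The study of the problem began with Adams et al.\ \cite{adams}. For $l=4$, Fu and
Huang \cite{fu} dealt with even $m$, Danziger et al.\ \cite{danziger} with $m=3$
up to nine cases of orders $24$ and $48$, and Keranen and \"Ozkan \cite{keranen}
with odd $m$ and $s=1$. Odaba\c{s}{\i} and \"Ozkan \cite{odabasi} then proved
Theorem~\ref{mainresult} below. Its three possible exceptions with $m=3$ were
removed by explicit constructions of Bonvicini and Buratti \cite{bonvicini} and
of Wang et al.\ \cite{wcc}.

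The proof in \cite{odabasi} replaces each vertex of a solution to the Oberwolfach
Problem by four vertices. It treats odd and even $r$ separately, each with its
own list of base cycles. The orders $24$ and $48$ with $m=3$ require a tabulated
factorization of $K_{24}$ and designs from \cite{adams,danziger}, and the case
$s=1$ rests on \cite{keranen}.

We keep the framework of \cite{odabasi}, including the idea of letting the edges
inside the new sets of vertices take part in the construction. What is new is
Lemma~\ref{lem:pairing}. It uses those edges to turn unwanted $C_m$-factors into
$C_4$-factors, and it works for sets of any size $4,8,16,\dots$. This makes the
lists, the table and the imported designs unnecessary. We quote only the results
on a single cycle length in Theorem~\ref{thm:known}, which \cite{odabasi} also
uses. The theorem to be proved is the following.

\begin{thm}[\cite{odabasi}] \label{mainresult}
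Let $m\geq 3$ be odd and let $r,s\geq 1$. Leave aside the cases $(v,r)=(8m,2)$
and $(m,v,r)=(3,24,6),(3,48,6)$. Then $(4,m)$-$\HWP(v;r,s)$ has a solution if and
only if $4\mid v$, $m\mid v$ and $r+s=\frac{v-2}{2}$.
\end{thm}

\section{Preliminary Results}

Throughout, $m\geq 3$ is odd and $q\geq 4$ is a power of $2$. We write
$G_1\oplus G_2$ for the union of edge-disjoint graphs with a common vertex set,
$bG$ for $b$ vertex-disjoint copies of $G$, and $K_{a:b}$ for the complete
multipartite graph with $b$ parts of size $a$. A partition of $G$ into factors,
repeated on every copy, gives a partition of $bG$ into equally many factors.

\begin{thm} \label{thm:known}
\begin{itemize}
\item[(a)] {\rm \cite{alspach,hoffman}} If $m\mid n$ and
$(m,n)\neq(3,6),(3,12)$, then $K_n$ splits into $\lfloor\frac{n-1}{2}\rfloor$
$C_m$-factors and, when $n$ is even, one $1$-factor.
\item[(b)] {\rm \cite{liu}} If $4\mid a$, $b\geq 3$ and $m\mid ab$, then
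$K_{a:b}$ has a $C_m$-factorization.
\end{itemize}
\end{thm}

The graph $G[h]$ arises from $G$ by replacing each vertex with $h$ copies and
each edge with a $K_{h,h}$. The next observation is standard; compare the
doubling construction of H\"aggkvist \cite{haggkvist}.

\begin{lem} \label{lem:doubling}
If $G$ has a $1$-factorization and $h$ is even, then $G[h]$ has a
$C_4$-factorization.
\end{lem}

\begin{proof}
Since $K_{h/2,h/2}$ has a $1$-factorization, so does $G[h/2]$. Each of its
$1$-factors becomes a $C_4$-factor of $G[h/2][2]\cong G[h]$, because
$K_2[2]\cong C_4$.
\end{proof}

We take $\Z_m\times\F_q$ as the vertex set of $C_m[q]$ and call
$\{i\}\times\F_q$ the {\em layer} $i$. The graph $mK_q$ consists of the edges
inside the layers. For $w=(w_0,\dots,w_{m-1})\in\F_q^m$, the {\em shift factor}
$S(w)$ is the $2$-regular factor of $C_m[q]$ with edges
\[
(i,x)(i+1,x+w_i), \qquad i\in\Z_m,\ x\in\F_q .
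\]
For $q=4$, the next two lemmas appear in \cite{odabasi}, where they are likewise
obtained from field multiplication and from doubling.

\begin{lem} \label{lem:Cm}
$C_m[q]$ has a $C_m$-factorization consisting of $q$ shift factors.
\end{lem}

\begin{proof}
Choose $\theta\in\F_q\setminus\{0,1\}$ and let
$u=(1,\dots,1,\theta,1+\theta)\in\F_q^m$. Since $m$ is odd, the entries of $u$
sum to $0$. So for each $\lambda\in\F_q$, the cycles of $S(\lambda u)$ close after
$m$ steps. The edge $(i,x)(i+1,y)$ lies in $S(\lambda u)$ exactly when
$\lambda=(y-x)/u_i$.
\end{proof}

\begin{lem} \label{lem:C4}
$C_m[q]$ has a $C_4$-factorization.
\end{lem}

\begin{proof}
As $C_m[q]\cong C_m[2][q/2]$, by Lemma~\ref{lem:doubling} it suffices to find a
$1$-factorization of $C_m[2]$. There are three ways to split $\{1,2,3,4\}$ into
two pairs. Assign one of them to each vertex of $C_m$, with different ones on
adjacent vertices, and name the two copies of a vertex by its two pairs. Color the
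edge from the copy $A$ of $i$ to the copy $B$ of $i+1$ with the unique element of
$A\setminus B$. Then each copy $A$ sees the two colors in $A$ on its forward edges
and the other two on its backward edges. So the color classes are $1$-factors.
\end{proof}

\section{When {\em r} is large}

We identify a $1$-factor with the involution that sends each vertex to its
partner. If two edge-disjoint $1$-factors $\alpha$ and $\beta$ commute, then their
union is a $C_4$-factor: the cycle through a vertex $z$ is
$(z,\alpha z,\beta\alpha z,\beta z)$. To produce $C_4$-factors it is therefore
enough to arrange $1$-factors in commuting pairs. We obtain the $1$-factors by
filling in the missing colors of an edge-coloring, a device of Stern and Lenz
\cite{stern}.

\begin{lem} \label{lem:pairing}
Let $S_1,\dots,S_k$ be edge-disjoint shift factors, where $0\leq k\leq q-2$. Then
$S_1\oplus\dots\oplus S_k\oplus mK_q$ splits into $C_4$-factors and one
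$1$-factor.
\end{lem}

\begin{proof}
The $q-1$ translations $\tau_e(i,x)=(i,x+e)$ with $e\neq 0$ form a
$1$-factorization of $mK_q$. Choose $k$ of them, $\tau_{e_1},\dots,\tau_{e_k}$,
and call the other $q-1-k$ {\em spare}. Properly color the edges of $C_m$ with
$1,2,3$, so that each vertex misses exactly one color.

For a color $c$ and for $S_j=S(w)$, define a $1$-factor $\alpha_{c,j}$ as follows.
\begin{itemize}
\item If the edge $\{i,i+1\}$ has color $c$, then $\alpha_{c,j}$ exchanges the
layers $i$ and $i+1$ and adds $w_i$ to the second coordinate. (This is an
involution because $\F_q$ has characteristic $2$.)
\item If $i$ misses the color $c$, then $\alpha_{c,j}$ keeps the layer $i$ in
place and adds $e_j$ to the second coordinate.
\end{itemize}
Then $\alpha_{1,j}\oplus\alpha_{2,j}\oplus\alpha_{3,j}=S_j\oplus\tau_{e_j}$. Hence
the given graph has a $1$-factorization made up of four classes: the spare
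translations, and $\{\alpha_{c,1},\dots,\alpha_{c,k}\}$ for $c=1,2,3$. Additions
of constants commute with each other and with the exchange of two layers. So any
two members of a class commute, and a translation commutes with every
$\alpha_{c,j}$.

If $k$ is even, form pairs inside the four classes; one translation is left over.
If $k$ is odd, the number $q-1-k$ of spare translations is even and positive. Pair
two of them with $\alpha_{1,k}$ and $\alpha_{2,k}$, leave $\alpha_{3,k}$ over, and
pair everything else inside its class.
\end{proof}

\begin{lem} \label{lem:block}
For every $s$ with $0\leq s\leq q$, the graph $C_m[q]\oplus mK_q$ splits into
exactly $s$ $C_m$-factors, some $C_4$-factors and one $1$-factor.
\end{lem}

\begin{proof}
If $s\geq 2$, keep $s$ of the factors from Lemma~\ref{lem:Cm} and apply
Lemma~\ref{lem:pairing} to the other $q-s$. If $s=0$, use Lemma~\ref{lem:C4}, and
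Lemma~\ref{lem:pairing} with $k=0$.

If $s=1$, split $C_m[q]$ into the factors $S(d,\dots,d)$, $d\in\F_q$, and keep the
$C_m$-factor with $d=0$. Let $P$ be an additive subgroup of index $2$ in $\F_q$.
Together, the factors with $d\notin P$ join each coset of $P$ in a layer
completely to the other coset in the next layer. They form a $C_{2m}[q/2]$, which
has a $C_4$-factorization by Lemma~\ref{lem:doubling}. Apply
Lemma~\ref{lem:pairing} to the remaining $\frac q2-1$ factors.
\end{proof}

We now apply Lemma~\ref{lem:block} to one factor of a smaller design and use a
single cycle length on each of the others. Wang and Cao \cite{wangcao} use the
same arrangement for $8$-cycles.

\begin{thm} \label{thm:large}
Let $v=qn$, where $m\mid n$ and $(m,n)\neq(3,6),(3,12)$, and let
$r+s=\frac{v-2}{2}$ with $s\geq 0$. Then $(4,m)$-$\HWP(v;r,s)$ has a solution if
$n$ is odd and $r\geq\frac q2-1$, or if $n$ is even and $r\geq q-1$.
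\end{thm}

\begin{proof}
Put $p=\lfloor\frac{n-1}{2}\rfloor$. In both cases the bound on $r$ says that
$s\leq pq$, so $s=xq+s_0$ with $0\leq x\leq p-1$ and $0\leq s_0\leq q$. By
Theorem~\ref{thm:known}(a), $K_n=F_1\oplus\dots\oplus F_p\oplus J$, where the
$F_j$ are $C_m$-factors and $J$ is a $1$-factor or has no edges. Hence
\[
K_v\cong K_n[q]\oplus nK_q
=\bigl(F_1[q]\oplus nK_q\bigr)\oplus F_2[q]\oplus\dots\oplus F_p[q]\oplus J[q].
\]
The components of the first term are copies of $C_m[q]\oplus mK_q$; apply
Lemma~\ref{lem:block} to them with $s_0$ $C_m$-factors. Give $x$ of the graphs
$F_2[q],\dots,F_p[q]$ a $C_m$-factorization by Lemma~\ref{lem:Cm}. Give the others
and $J[q]$ a $C_4$-factorization by Lemmas~\ref{lem:C4} and~\ref{lem:doubling}.
We obtain one $1$-factor and $xq+s_0=s$ $C_m$-factors. All other factors are
$C_4$-factors, and counting degrees shows that there are $r$ of them.
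\end{proof}

\section{When {\em r} is small}

As in \cite{odabasi}, a few $C_4$-factors can be placed inside the parts of a
complete equipartite graph.

\begin{thm} \label{thm:small}
Let $v=4mt$ and $r+s=\frac{v-2}{2}$. Then $(4,m)$-$\HWP(v;r,s)$ has a solution if
$r=1$, or if $t\geq 3$ and $1\leq r\leq 2m-1$.
\end{thm}

\begin{proof}
Let $a=4$ in the first case and $a=4m$ in the second. Then $K_a$ splits into $r$
$C_4$-factors, one $1$-factor and possibly some $C_m$-factors. This is clear for
$a=4$, and for $a=4m$ it is Theorem~\ref{thm:large} with $(q,n)=(4,m)$. Now
$K_v\cong bK_a\oplus K_{a:b}$ with $b=v/a\geq 3$, and $K_{a:b}$ has a
$C_m$-factorization by Theorem~\ref{thm:known}(b).
\end{proof}

\section{Proof of the Main Theorem and Conclusion}

\begin{proof}[Proof of Theorem~\ref{mainresult}]
Necessity is Lemma~\ref{lem:necessary}. For sufficiency write $v=4mt$, which is
possible since $m$ is odd. If $t$ is odd, Theorem~\ref{thm:large} with
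$(q,n)=(4,mt)$ covers every $r\geq 1$.

Let $t$ be even. Theorem~\ref{thm:small} covers $r=1$, and also $r=2$ unless
$v=8m$. Theorem~\ref{thm:large} with $(q,n)=(4,mt)$ covers $r\geq 3$, unless $m=3$
and $v\in\{24,48\}$. For these two orders take $n=3$ instead. When $v=24$, the
choice $q=8$ covers $r\geq 3$. When $v=48$, the choice $q=16$ covers $r\geq 7$,
and Theorem~\ref{thm:small} covers $r\leq 5$.
\end{proof}

The proof has already solved the excluded case $(m,v,r)=(3,24,6)$. Although
Theorem~\ref{mainresult} does not require it, Lemma~\ref{lem:pairing} also solves
$(3,48,6)$. Both cases were first settled in \cite{bonvicini,wcc}, by listing base
cycles.

\begin{thm}
Let $m\geq 3$ be odd, $r,s\geq 1$ and $(v,r)\neq(8m,2)$. Then
$(4,m)$-$\HWP(v;r,s)$ has a solution if and only if $4m\mid v$ and
$r+s=\frac{v-2}{2}$.
\end{thm}

\begin{proof}
Only $(m,v,r)=(3,48,6)$ remains. Write $K_{48}\cong 4K_{12}\oplus K_{12:4}$ and
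split $K_{12:4}$ into $18$ $C_3$-factors by Theorem~\ref{thm:known}(b). Keep $17$
of them. Each of the $16$ triangles of the last factor misses one part, and each
part is missed by $16-12=4$ of them. The four triangles missing a given part form
a copy of $S(0,0,0)$ with $q=4$, having one layer in each of the other parts.
Lemma~\ref{lem:pairing} with $k=1$ turns these four copies, together with the
edges inside their layers, into two $C_4$-factors and a $1$-factor. What is left of
each $K_{12}$ is a $C_3[4]$, and Lemma~\ref{lem:C4} gives four more $C_4$-factors.
\end{proof}

The case $(v,r)=(8m,2)$ has a solution for $m=3$ \cite{bonvicini,wcc}. We do not
settle it for $m\geq 5$.

\end{document}
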